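\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Optimal entanglement in lossy unidirectional photonic environments and networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the largest entanglement that can be created, without postselection, between two quantum nodes coupled by a unidirectional, three-dimensional, dispersive and lossy environment, such as the interface of a photonic topological insulator. The nodes may have any size and may use any pumps, time-dependent couplings or multiphoton codes. No Born or Markov approximation is made. The answer depends on one transmissivity $\eta$, computed from the Green function. For $\eta\le1/2$ the optimal concurrence is exactly $\sqrt\eta$, a factor $e/2$ above the spontaneous value, and for $\eta>1/2$ it is one. We then solve the same problem for a directed network of such links with arbitrary quantum processing at every node. The optimal concurrence is $\sqrt\tau$, and the optimal fidelity with a $d$-dimensional maximally entangled state is $\tau+(1-\tau)/d$. Here $\tau$ is the largest product of link weights along a path between the two nodes. The weight of a link is its transmissivity if it is traversed forward and loses at least half of the photons, and is one otherwise. Thus relay nodes cannot compensate for a sequence of strongly absorbing defects, whereas a link that points the wrong way can be as useful as a lossless one.
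\end{abstract}

\maketitle

\section{Introduction}

Entanglement between distant emitters is the basic resource of a quantum network \cite{Kimble}. The field that connects the emitters also carries their excitations away, and reservoir engineering seeks to make this dissipation useful \cite{Plenio,VWC}. Nonreciprocal reservoirs are well suited to the purpose \cite{Lodahl}. In a lossless chiral waveguide, spontaneous emission produces a concurrence of $2/e$ \cite{GB}, and continuous pumping produces an entangled steady state \cite{Stannigel}.

Photonic topological insulators (PTIs) provide such reservoirs in the form of one-way interface modes that are not reflected by defects \cite{Haldane,Wang}. Hassani Gangaraj, Hanson and Antezza \cite{HHA} derived a master equation (ME) for qubits in a general three-dimensional (3D) nonreciprocal and lossy environment. They expressed the spontaneous concurrence through the Green function, and showed numerically that the entanglement carried by a unidirectional surface plasmon polariton (SPP) survives large defects but is reduced by absorption. Better protocols have since been found, using strong transient driving \cite{Foo}, storage qubits \cite{Irfan1} and adapted drive parameters \cite{Irfan2}. Modulated couplings \cite{Cirac} and engineered dispersion \cite{Kuang} improve the transfer of a photon between the emitters. These works optimize within particular families of protocols, and so do not give the limit set by the environment itself.

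General limits come from quantum information theory. A pure-loss channel of transmissivity $\eta$ has positive quantum capacity exactly when $\eta>1/2$ \cite{BDS,Wolf}, and strong converses are now known \cite{Kondra,Wilde}. These statements concern rates, and do not fix the quality of a single pair. For $\eta\le1/2$ the output can be shared among $\lfloor1/\eta\rfloor$ receivers, so monogamy bounds the concurrence by $\lfloor1/\eta\rfloor^{-1/2}$ \cite{CKW,OV}, and extendibility bounds the fidelity \cite{Kaur}. Ahmed and Smith recently lifted the restriction to integers. They introduced fractional extendibility and a distributed monogamy bound, which limit the simulation of one lossy channel by another \cite{AS1}. They also showed that Gaussian repeaters cannot increase the quantum capacity \cite{AS2}. This is the closest earlier work. Our fidelity bound for one pure-loss link is a monogamy relation of the same kind as theirs, and we claim no priority for that special case.

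In this work we find the exact optimum, over all protocols, of the concurrence and the fidelity. We do so for a general unidirectional environment and for any directed network of such environments. To our knowledge the concurrence bound, its non-Markovian Green function form, and the network formula are new. In Section \ref{model} we define the model and state the results. In Section \ref{appl} we apply them to pumping, defects, relay nodes and imperfect isolation. Four appendices contain the reduction to a pure-loss channel, the fidelity bound, the concurrence bound, and the protocols that approach the bounds.

\section{Theoretical model}\label{model}

We first describe two nodes in an environment specified by its Green function. We then give the optimal entanglement for this system, followed by the result for networks.

\subsection{Nodes in a general 3D nonreciprocal environment}

Each node $j=1,2$ is a quantum system of finite but arbitrary dimension. It couples to the field through finitely many dipoles $\mathbf d_{j\alpha}$ at positions $\mathbf r_{j\alpha}$. From the electric Green tensor $\mathbf G$ we form the matrices
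\begin{align}
\G_{i\alpha,j\beta}(\omega)&=\frac{\omega^2}{\varepsilon_0\hbar c^2}\,\mathbf d^*_{i\alpha}\cdot\mathbf G(\mathbf r_{i\alpha},\mathbf r_{j\beta},\omega)\cdot\mathbf d_{j\beta},\notag\\
J(\omega)&=-i\left[\G(\omega)-\G^\dagger(\omega)\right],
\end{align}
with blocks $\G_{ij}$ and $J_{ij}$. Passivity means that $J\ge0$. Let $e_{j\alpha}(t)$ be the annihilation part of $\mathbf d^*_{j\alpha}\cdot\hat{\mathbf E}(\mathbf r_{j\alpha},t)/\hbar$ for the free field. Macroscopic quantization in nonreciprocal media \cite{Buhmann,HHA} gives
\begin{align}
[e_{i\alpha}(t),e^\dagger_{j\beta}(t')]&=K_{i\alpha,j\beta}(t-t'),\notag\\
K(s)&=\int\frac{d\omega}{2\pi}J(\omega)e^{-i\omega s}.\label{K}
\end{align}
In the interaction picture of the field, the Hamiltonian is $H_1(t)+H_2(t)$, with
\begin{equation}\label{H}
H_j(t)=H^0_j(t)-\hbar\sum_\alpha\left[L^\dagger_{j\alpha}(t)e_{j\alpha}(t)+\mathrm{H.c.}\right].
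\end{equation}
Here $H_j^0=H_j^{0\dagger}$ and $L_{j\alpha}$ are arbitrary operators of node $j$, piecewise continuous in time. Pumps, tunable couplings, ancillas and error correction are all included. So are local measurements with feedforward, whose records can be kept in ancillas.

We use the usual rotating-wave convention in which frequency integrals cover the whole real axis. Thus $\G$ is a causal, passive response that represents the structure in the band used by the nodes. We assume that $J$ and $K$ are integrable, which amounts to a high-frequency cutoff and a decaying memory. Causality then gives
\begin{equation}\label{causal}
K(s)=-i\G(s),\qquad s>0,
\end{equation}
where $\G(s)$ is the response in the time domain. Initially the field is in vacuum and the nodes are in a product state.

As in \cite{HHA}, the environment is called unidirectional if $\G_{12}=0$. We define its transmissivity by
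\begin{equation}\label{eta}
\eta=\sup_{\omega,u_1,u_2}\frac{|u_2^\dagger J_{21}(\omega)u_1|^2}{[u_1^\dagger J_{11}(\omega)u_1][u_2^\dagger J_{22}(\omega)u_2]},
\end{equation}
where the vectors $u_j$ run over all values for which the denominator is nonzero. Passivity implies $\eta\le1$. For a unidirectional environment with one dipole per node,
\begin{equation}\label{eta1}
\eta=\sup_\omega\frac{|\G_{21}|^2}{4\,\mathrm{Im}\G_{11}\,\mathrm{Im}\G_{22}}=\sup_\omega\frac{\Gamma_{21}^2/4+g_{21}^2}{\Gamma_{11}\Gamma_{22}},
\end{equation}
where $\Gamma_{ij}=2\,\mathrm{Im}\G_{ij}$ and $g_{ij}=\mathrm{Re}\G_{ij}$ are the dissipative and coherent rates of \cite{HHA}.

\subsection{Optimal entanglement: A single unidirectional link}

A protocol is a choice of the nodes, their initial states, the operators in (\ref{H}) and a duration $T$. Its result is the state $\rho$, at time $T$, of a $d$-level subsystem $A$ of node 1 and a $d$-level subsystem $B$ of node 2. No runs are discarded. We consider the fidelity
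\begin{equation}
F=\bra\Phi\rho\ket\Phi,\qquad\ket\Phi=d^{-1/2}\sum_{m=0}^{d-1}\ket{mm},
\end{equation}
and, for $d=2$, the concurrence $\C$ \cite{Wootters}. Stars denote suprema over all protocols.

For every unidirectional environment with $\eta\le1/2$,
\begin{equation}\label{main1}
\C^*=\sqrt\eta,\qquad F^*=\eta+\frac{1-\eta}{d}.
\end{equation}
For $\eta>1/2$, the known erasure codes \cite{BDS} give $\C^*=F^*=1$.

The upper bounds are proved in Appendices I--III. They place no restriction on the number of photons, the coupling strength or the duration. The matching protocols, given in Appendix IV, send at most one photon. Beyond 3 dB of loss, therefore, no encoding improves on a single photon.

\subsection{Optimal entanglement: Networks of unidirectional links}

Now let nodes 1 and 2 belong to a finite directed graph, which may contain cycles and parallel links. Each link $e$ is a separate unidirectional environment of the kind above, leading from its tail node to its head node, with transmissivity $\eta_e>0$. Every node has a Hamiltonian of the form (\ref{H}), with couplings to all of its links. We assume that every node has a directed route to node 2. All communication, classical or quantum, passes through the links.

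A path from node 1 to node 2 may traverse each of its links either forward or backward. Define
\begin{equation}\label{tau}
\tau=\max_{\text{paths}}\prod_{e\ \text{forward}}\bar\eta_e,\qquad
\bar\eta_e=\begin{cases}\eta_e,&\eta_e\le1/2,\\1,&\eta_e>1/2.\end{cases}
\end{equation}
Then, for every such network and every $d\ge2$,
\begin{equation}\label{main2}
\boxed{\ \C^*=\sqrt\tau,\qquad F^*=\tau+\frac{1-\tau}{d}.\ }
\end{equation}
This is our main result, and it contains (\ref{main1}) as the case of one link. The number $\tau$ is found by a shortest-path computation, with forward lengths $-\ln\bar\eta_e$ and zero backward lengths.

Equation (\ref{main2}) is not obtained by applying (\ref{main1}) to the worst cut of the network. That would account for the loss at one place only, while (\ref{main2}) multiplies the losses along a path despite arbitrary processing between them. The proof follows the quantum noise of every link through a nested family of cuts. Its starting point is a pair of negatively correlated copies of a link output. This is a bosonic form of the Hoffman eigenvalue argument that Lov\'asz and Friedgut used for intersecting families of sets \cite{Lovasz,Friedgut}. Related averages over several copies of a decoder appear in \cite{Kondra}.

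\section{Results for nonreciprocal photonic systems}\label{appl}

All values in this section are evaluated from the closed formulas above.

\subsection{Comparison with spontaneous and pumped entanglement}

For two identical qubits, with the upstream one initially excited, the unidirectional ME gives \cite{HHA}
\begin{equation}
\C(t)=2\sqrt{\Gamma_{21}^2/4+g_{21}^2}\;t\,e^{-\Gamma_{11}t}.
\end{equation}
If the qubits are tuned to the frequency that maximizes (\ref{eta1}), the peak value is $\C_{\rm sp}=2\sqrt\eta/e$. The optimum over all protocols can thus be read from the spontaneous peak,
\begin{equation}
\C^*=\begin{cases}(e/2)\,\C_{\rm sp},&\C_{\rm sp}\le\sqrt2/e\approx0.52,\\1,&\C_{\rm sp}>\sqrt2/e.\end{cases}
\end{equation}
For example, at $\eta=0.35$ spontaneous emission gives $0.44$, the bound from integer monogamy is $0.71$, and the optimum is $0.59$.

The factor $e/2$ is recovered with the same two qubits by modulating one coupling, in the manner of \cite{Cirac}. Let qubit 1 decay at a small constant rate $\kappa$, and let qubit 2 have the rate
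\begin{equation}\label{pulse}
\kappa_2(t)=\frac{\kappa\,e^{-\kappa t}}{1-e^{-\kappa t}+\delta},\qquad\delta>0.
\end{equation}
At $t=\kappa^{-1}\ln2$ the concurrence is $\sqrt{\eta/(1+2\delta)}$ (Appendix IV). A peak rate of $20\kappa$ already gives 95\% of $\sqrt\eta$.

The bound also covers the pumped ME of \cite{HHA}. That equation describes a cascaded system, in which the output of qubit 1 reaches qubit 2 through a beam splitter of transmissivity $\eta$ \cite{Gardiner,Carmichael}. Appendices II and III apply directly to this representation. For $\eta\le1/2$, no choice of pumps or storage qubits gives a concurrence above $\sqrt\eta$, either at a finite time or in the resulting steady state.

\subsection{Defects on a topological interface}

Suppose that the coupling between the qubits is carried by one laterally confined SPP. Let $\beta_j$ be the fraction of the emission of qubit $j$ that enters this mode, and let $t_{\rm SPP}$ be its transmission amplitude between the qubits. Then
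\begin{equation}
|\G_{21}|^2=\beta_1\beta_2\Gamma_{11}\Gamma_{22}|t_{\rm SPP}|^2,
\end{equation}
so that $\eta=\sup_\omega\beta_1\beta_2|t_{\rm SPP}|^2$.

In the bulk bandgap, a lossless defect has no outgoing channel other than the same SPP. If it is too far from the qubits to change their local rates, it changes only the phase of $t_{\rm SPP}$. It therefore leaves $\C^*$ and $F^*$ unchanged, whatever delay or dispersion it introduces. The robustness found in \cite{HHA} for particular protocols is thus a property of the optimum itself. An absorbing defect behaves differently. It has no effect on $\C^*$ as long as $\eta>1/2$, but at $\eta=1/2$ the optimum drops from $1$ to $1/\sqrt2$.

\subsection{Relay nodes along a lossy interface}

Let the interface be divided into successive links by relay nodes, each of which intercepts the guided field and may process it in any way. Equation (\ref{main2}) gives
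\begin{equation}
\C^*=\prod_{e:\ \eta_e\le1/2}\sqrt{\eta_e}.
\end{equation}
Links with less than 3 dB of loss can be corrected completely. If every link has at least 3 dB of loss, the optimum equals that of a single link with the same total transmissivity. Amplifiers, non-Gaussian operations and quantum memories at the relays then give no improvement at all. For ten links with $\eta_e=0.35$ the optimum is $0.35^5\approx0.0053$. The bound from a single link is $0.59$, and repeated integer sharing gives $2^{-5}\approx0.031$.

Parallel lossy routes do not help either. If several such chains, with no other connections, join nodes 1 and 2, then the best chain alone determines $\C^*$.

\subsection{Links used against their direction}

Consider two relays $x$ and $y$. Let the links $1\to y$ and $x\to2$ have transmissivities above $1/2$, and let $y\to2$ have transmissivity $\eta\le1/2$. Then $\C^*=\sqrt\eta$.

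Now add a link $x\to y$ with any nonzero transmissivity. The path $1\to y\leftarrow x\to2$ gives $\tau=1$, although the only directed route from 1 to 2 still contains the lossy link. The reason is that $x$ can supply entangled pairs to $y$ and 2. Node $y$ uses a pair whose photon arrived to teleport its state, and only a classical message has to cross $y\to2$. Appendix IV shows that such steps can be combined with lossy forward links at no cost.

\subsection{Imperfect isolation}

A real interface has some backward coupling, if only from frequencies outside the bandgap. For two nodes in any passive environment, define
\begin{align}\label{eps}
\epsilon=2\sum_{\alpha,\beta}\int_0^T\!dt\int_0^t\!dt'\,&|\G_{1\alpha,2\beta}(t-t')|\notag\\
&\times\|L_{1\alpha}(t)\|\,\|L_{2\beta}(t')\|.
\end{align}
Evaluate (\ref{eta}) with the full $J_{21}=-i(\G_{21}-\G_{12}^\dagger)$, and suppose that $\eta\le1/2$. Appendix I shows that $\rho$ is then within trace distance $\epsilon$ of a state that obeys the upper bounds in (\ref{main1}). In particular,
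\begin{equation}
F\le\eta+\frac{1-\eta}{d}+\epsilon.
\end{equation}
The correction must depend on the protocol. With unlimited use of even a weak backward link, node 2 could report which photons arrived, and (\ref{main2}) accordingly gives $\tau=1$.

\section{Conclusions}

We have obtained the optimal concurrence and fidelity for two nodes in a general unidirectional photonic environment, and for any directed network of such environments. Each environment enters through one number computed from its Green function, and the network enters through one best path. The results turn the spontaneous concurrence of \cite{HHA} into an exact limit for all protocols, and show which defects can be compensated by processing at the nodes.

We have assumed zero temperature and, for networks, separate environments for different links. The optimal protocols use time-dependent control. We have not determined the best steady state under constant pumping, for which our formulas give only an upper bound.

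\section*{Appendix I: Reduction to a pure-loss channel}

Here we show that the exact evolution consists of an operation at node 1, a pure-loss channel, and an operation at node 2.

Let $U(t)$ be the propagator of $H_1+H_2$, and $U_j(t)$ that of $H_j$ alone. The node operators are bounded and $K(0)$ is finite. The Dyson series therefore converge on states with finitely many photons, and the following identities hold on a dense domain.

Operators of different nodes commute, and field commutators are numbers. For $t>t'$ we obtain
\begin{align}
[H_1(t),H_2(t')]=\hbar^2\sum_{\alpha,\beta}&K_{1\alpha,2\beta}(t-t')L^\dagger_{1\alpha}(t)L_{2\beta}(t')\notag\\
&-\mathrm{H.c.}\label{comm}
\end{align}
Differentiation gives
\begin{align}
\frac{d}{dt}\left(U^\dagger U_2U_1\right)&=\frac i\hbar U^\dagger[H_1(t),U_2(t)]U_1,\\
U_2^\dagger(t)[H_1(t),U_2(t)]&\notag\\
=\frac i\hbar\int_0^tdt'\,U_2^\dagger(t')&[H_2(t'),H_1(t)]U_2(t').
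\end{align}
Together with (\ref{causal}) and (\ref{comm}), these imply
\begin{equation}\label{fact}
\|U(T)-U_2(T)U_1(T)\|\le\epsilon,
\end{equation}
with $\epsilon$ defined in (\ref{eps}). The states produced by $U$ and by $U_2U_1$ are thus within trace distance $\epsilon$. In a unidirectional environment, $U=U_2U_1$ exactly.

Let $\mathfrak h_j$ be the closed span of the one-photon states $e^\dagger_{j\alpha}(t)\ket0$, over all $\alpha$ and $t$. Then $U_j$ acts only on node $j$ and the modes in $\mathfrak h_j$. By (\ref{K}), finite linear combinations $\xi_j$ of these states have inner products
\begin{equation}
\langle\xi_i|\xi_j\rangle=\int\frac{d\omega}{2\pi}u_i^\dagger(\omega)J_{ij}(\omega)u_j(\omega),
\end{equation}
where the components of $u_j(\omega)$ are the corresponding combinations of $e^{i\omega t}$. Definition (\ref{eta}) and the Cauchy--Schwarz inequality give $|\langle\xi_2|\xi_1\rangle|\le\sqrt\eta\,\|\xi_1\|\|\xi_2\|$. The orthogonal projection $V$ from $\mathfrak h_1$ into $\mathfrak h_2$ therefore has norm at most $\sqrt\eta$.

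After $U_1$, the modes orthogonal to $\mathfrak h_1$ are still empty. The modes orthogonal to $\mathfrak h_2$ are not touched by $U_2$ and can be traced out. The resulting channel $\N[V]$ acts on coherent states as
\begin{equation}
\ket f\bra g\mapsto\frac{\langle g|f\rangle}{\langle Vg|Vf\rangle}\ket{Vf}\bra{Vg}.
\end{equation}
Every contraction defines a passive channel in this way, and $\N[V'V]=\N[V']\circ\N[V]$. For $\eta>0$ it follows that
\begin{equation}
\N[V]=\N[V/\sqrt\eta]\circ\N_\eta,
\end{equation}
where $\N_\eta=\N[\sqrt\eta I]$ is the pure-loss channel acting on every mode. We include $\N[V/\sqrt\eta]$ in the operation of node 2. If $\eta=0$, the final state is a product and (\ref{main1}) is immediate.

For a network, let $\tau(x)$ be the maximum in (\ref{tau}) over paths from node 1 to node $x$. Extending a path along a link $e:x\to y$, in either direction, shows that
\begin{equation}\label{pot}
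\tau(x)\ge\tau(y)\ge\bar\eta_e\,\tau(x).
\end{equation}
Since every node has a directed route to node 2, the smallest value is $\tau(2)=\tau$. List the distinct values as
\begin{equation}
1=\tau_0>\tau_1>\dots>\tau_n=\tau,
\end{equation}
and collect the nodes with value $\tau_j$ into group $j$. Node 1 is in group $0$ and node 2 is in group $n$. If $n=0$ there is no upper bound to prove. By (\ref{pot}), a link from group $i$ to a different group $h$ has
\begin{equation}\label{link}
i<h,\qquad\eta_e\le1/2,\qquad\eta_e\le\tau_h/\tau_i.
\end{equation}
The Hamiltonian of an earlier group at time $t$ thus commutes with that of a later group at all times $t'<t$. Repeating the factorization above, we find that the groups act one after another in the order $0,1,\dots,n$. Each applies some quantum channel, which includes the use of its internal links. Each link between groups acts as $\N_{\eta_e}$.

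\section*{Appendix II: Upper bound on the fidelity}

We first construct two copies of the output of a link, and then combine the copies belonging to different cuts. Channels are understood to act as the identity on all other systems, including $A$.

\medskip\noindent\textbf{Two copies of the output.}
Consider a link with $\eta\le1/2$, and put $r=\eta/(1-\eta)\le1$. Let $a$ denote its input modes, and let $v$ and $w$ be two further copies of these modes in vacuum. Mode by mode, define
\begin{align}
b&=\sqrt\eta\,a+\sqrt{1-\eta}\,v,\notag\\
b'&=\sqrt\eta\,a+\sqrt{1-\eta}\left(-rv+\sqrt{1-r^2}\,w\right).
\end{align}
Then $[b,b'^\dagger]=\eta-(1-\eta)r=0$. Hence $b$ and $b'$ are distinct systems, and each is an output of $\N_\eta$.

Let $S=S^\dagger$ be the passive unitary that implements the reflection
\begin{equation}
v\mapsto-rv+\sqrt{1-r^2}\,w,\quad w\mapsto\sqrt{1-r^2}\,v+rw.
\end{equation}
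It fixes the vacuum of $v,w$ and exchanges $b$ with $b'$. If a bounded operator $Y$ acts on $A$ and $b$, then $Y'=SYS$ is the same operator on $A$ and $b'$. Acting with $Y$ on the input leaves $w$ empty. Between states in which $w$ is empty, $S$ has the matrix elements of $(-r)^{N_v}$, where $N_v$ is the total number of photons in $v$. Therefore, for any input state of $A$ and $a$,
\begin{equation}\label{split}
\langle Y^\dagger Y'\rangle=\langle Y^\dagger SY\rangle=\sum_{k\ge0}(-r)^k\langle Y^\dagger\Pi_kY\rangle,
\end{equation}
where $\Pi_k$ projects on $N_v=k$. For several links, $k=(k_e)$ becomes a list of photon numbers and $(-r)^k$ becomes $\prod_e(-r_e)^{k_e}$.

\medskip\noindent\textbf{Noise at successive cuts.}
Let $E_j$ be the set of links from groups $\le j$ to groups $>j$, so that $E_n$ is empty. Let $\rho_j$ be the state of $A$ and the inputs of these links after groups $0,\dots,j$ have acted, with $\rho_n=\rho$. The rest of the protocol is a channel $\mathcal D_j$ from the outputs of these links to $B$.

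Fix an operator $X$ on $AB$. Put $Y_j=\mathcal D_j^\dagger(X)$ for $j<n$ and $Y_n=X$, and define
\begin{equation}
\mu_j(k)=\langle Y_j^\dagger\Pi_kY_j\rangle_{\rho_j}\ge0,\qquad k=(k_e)_{e\in E_j}.
\end{equation}
The ancillary modes are in vacuum in this expectation. For each $j$ the numbers $\mu_j(k)$ have sum at most $\|X\|^2$, and $\mu_n=\Tr(X^\dagger X\rho)$. We need three properties.

First, $\langle Y_0\rangle=\langle\Pi_0Y_0\rangle=\Tr(X\rho)$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{p1}
\mu_0(0)\ge|\Tr(X\rho)|^2.
\end{equation}

Second, for $j<n$, produce both outputs $b,b'$ of every link in $E_j$, and apply a separate copy of $\mathcal D_j$ to each set of outputs. This gives a state $\chi_j$ of $ABB'$ whose marginals on $AB$ and $AB'$ both equal $\rho$. Let $X'$ be the copy of $X$ on $AB'$. Expanding $X$ in a basis of operators on $A$ shows that $\mathcal D_j^\dagger\otimes\mathcal D_j^\dagger$ maps $X^\dagger X'$ to $Y_j^\dagger Y_j'$. By (\ref{split}),
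\begin{equation}\label{p2}
m_j:=\Tr(X^\dagger X'\chi_j)=\sum_k\mu_j(k)\prod_{e\in E_j}(-r_e)^{k_e}.
\end{equation}

Third, we compare neighboring cuts. For $1\le j\le n$, let $k'$ list the photon numbers on the links $E_{j-1}\cap E_j$, which bypass group $j$. Let $k''$ list those on the links that end in group $j$. Then
\begin{equation}\label{p3}
\sum_{k''}\mu_{j-1}(k',k'')\le\mu_j(k',0),
\end{equation}
where the $0$ refers to the links that start in group $j$.

To prove (\ref{p3}), let $\mathcal R$ be the channel of group $j$. Let $\N_{\rm in}$ and $\N_{\rm out}$ be the loss channels of its incoming and outgoing links. Then $\rho_j=\mathcal R\,\N_{\rm in}(\rho_{j-1})$ and $Y_{j-1}=\mathcal R^\dagger\N^\dagger_{\rm out}(Y_j)$. Define
\begin{equation}
Z=\Pi_{k'}\,\N_{\rm out}^\dagger(Y_j),
\end{equation}
where the projector acts only on the bypassing links. The operator $\N_{\rm out}^\dagger(Y_j)$ is the vacuum matrix element of $Y_j$ in the ancillas of the outgoing links. The right side of (\ref{p3}) is therefore $\langle Z^\dagger Z\rangle$ in $\rho_j$, which equals $\langle\mathcal R^\dagger(Z^\dagger Z)\rangle$ in $\N_{\rm in}(\rho_{j-1})$. Since $\mathcal R$ does not act on the bypassing links, $\mathcal R^\dagger(Z)=\Pi_{k'}Y_{j-1}$. The left side is thus $\langle\mathcal R^\dagger(Z)^\dagger\mathcal R^\dagger(Z)\rangle$ in the same state. The Kadison--Schwarz inequality, $\mathcal R^\dagger(Z)^\dagger\mathcal R^\dagger(Z)\le\mathcal R^\dagger(Z^\dagger Z)$, gives (\ref{p3}).

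\medskip\noindent\textbf{Combining the cuts.}
Define the weights
\begin{equation}\label{w}
w_j(k)=\tau+\sum_{l=j}^{n-1}(\tau_l-\tau_{l+1})\prod_{e\in E_j\cap E_l}(-r_e)^{k_e}.
\end{equation}
In particular $w_j(0)=\tau_j$ and $w_n=\tau$. For a single link, $w_0(k)=\eta+(1-\eta)(-r)^k$, which vanishes at $k=1$ and is never negative.

All the weights are nonnegative in general. For $k\ne0$, choose among the links with $k_e>0$ one whose head is in the latest group. Call this link $e$, its head group $h$, and its tail group $i\le j$. For $l\ge h$ the product in (\ref{w}) equals one, and these terms together with $\tau$ sum to $\tau_h$. For $j\le l<h$ the product contains the factor of $e$. Since no $r$ exceeds one, the product is at least $-r_e$. By (\ref{link}), $\tau_j\le\tau_i\le\tau_h/\eta_e$, and so
\begin{align}
w_j(k)&\ge\tau_h-r_e(\tau_j-\tau_h)\notag\\
&\ge\tau_h\left[1-r_e\frac{1-\eta_e}{\eta_e}\right]=0.
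\end{align}

Separating the first term of the sum in (\ref{w}) gives
\begin{align}
w_{j-1}(k',k'')={}&(\tau_{j-1}-\tau_j)\prod_{e\in E_{j-1}}(-r_e)^{k_e}\notag\\
&+w_j(k',0).
\end{align}
Set $W_j=\sum_kw_j(k)\mu_j(k)$. Equations (\ref{p2}) and (\ref{p3}), with the nonnegativity of the weights, imply
\begin{equation}
W_{j-1}\le(\tau_{j-1}-\tau_j)m_{j-1}+W_j.
\end{equation}
Moreover $W_0\ge\mu_0(0)$ and $W_n=\tau\,\Tr(X^\dagger X\rho)$. Summing over $j$ and using (\ref{p1}), we obtain
\begin{equation}\label{key}
|\Tr(X\rho)|^2\le\tau\,\Tr(X^\dagger X\rho)+\sum_{j=0}^{n-1}(\tau_j-\tau_{j+1})m_j.
\end{equation}

Finally take $X=\ket\Phi\bra\Phi$. Direct multiplication gives $XX'X=X/d^2$, so $\|XX'\|=1/d$. Writing $XX'=X(XX')X'$, we find
\begin{equation}
|m_j|\le\frac1d\sqrt{\Tr(X\chi_j)\Tr(X'\chi_j)}=\frac Fd.
\end{equation}
Equation (\ref{key}) becomes $F^2\le\tau F+(1-\tau)F/d$, that is,
\begin{equation}\label{Fb}
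F\le\tau+\frac{1-\tau}{d}.
\end{equation}
The proof holds for every state $\rho_0$.

\section*{Appendix III: Upper bound on the concurrence}

A fidelity bound for one state does not give the required bound on its concurrence. We use the fact that (\ref{Fb}) holds for every $\rho_0$ to obtain an operator inequality.

Let $d=2$, and let $M$ be any operator on $A$. Replacing $\rho_0$ by $M\rho_0M^\dagger$ replaces $\rho$ by $M\rho M^\dagger$, with the same normalization factor. By (\ref{Fb}),
\begin{equation}
2\bra\Phi M\rho M^\dagger\ket\Phi\le(1+\tau)\Tr(M\rho_AM^\dagger).
\end{equation}
Every two-qubit vector has the form $\ket\psi=\sqrt2M^\dagger\ket\Phi$, and then $\Tr(M\rho_AM^\dagger)=\bra\psi\rho_A\otimes I\ket\psi$. Hence
\begin{equation}\label{op}
\rho\le(1+\tau)\,\rho_A\otimes I.
\end{equation}

We show that (\ref{op}) implies $\C\le\sqrt\tau$. Mixing with $I/4$ preserves (\ref{op}), and $\C$ is continuous. We may therefore assume that $\rho$ has full rank, and also that $\C>0$.

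We use the normal form of Verstraete, Dehaene and De Moor \cite{VDD}. For a full-rank state there are matrices $M_1,M_2$ of determinant one such that
\begin{equation}
\tilde\rho=(M_1\otimes M_2)\rho(M_1\otimes M_2)^\dagger
\end{equation}
is diagonal in the Bell basis. The concurrence, extended homogeneously to unnormalized states, is unchanged by this transformation. We can arrange that the largest weight of $\tilde\rho$ is on $\ket\Phi$. With $\ket\zeta=\ket{01}-\ket{10}$, and $T_B$ the partial transpose,
\begin{align}
\C&=2\bra\Phi\tilde\rho\ket\Phi-\Tr\tilde\rho\notag\\
&=-\bra\zeta\tilde\rho^{T_B}\ket\zeta=-\bra\xi\rho^{T_B}\ket\xi,
\end{align}
where $\ket\xi=(M_1^\dagger\otimes M_2^T)\ket\zeta$. This is the known witness form of the concurrence \cite{Brandao}.

The coefficient matrix of $\ket\xi$ has determinant one. In suitable local bases, therefore, $\ket\xi=\lambda\ket{01}-\lambda^{-1}\ket{10}$ with $\lambda>0$. Such a change of bases preserves (\ref{op}). Put $p_{ij}=\bra{ij}\rho\ket{ij}$, $q_i=p_{i0}+p_{i1}$ and $z=|\bra{00}\rho\ket{11}|$. Then
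\begin{equation}\label{wit}
\C\le2z-\lambda^2p_{01}-\lambda^{-2}p_{10}\le2\left(z-\sqrt{p_{01}p_{10}}\right).
\end{equation}

On the span of $\ket{00}$ and $\ket{11}$, the conditions $\rho\ge0$ and (\ref{op}) give, respectively,
\begin{align}
z^2&\le(q_0-p_{01})(q_1-p_{10}),\notag\\
z^2&\le(\tau q_0+p_{01})(\tau q_1+p_{10}).
\end{align}
Add $\tau$ times the first inequality to the second, and divide by $1+\tau$. The cross terms cancel, leaving
\begin{equation}
z^2\le\tau q_0q_1+p_{01}p_{10}.
\end{equation}
With (\ref{wit}) and $q_0+q_1=1$, this yields
\begin{equation}
\C\le2\sqrt{\tau q_0q_1}\le\sqrt\tau.
\end{equation}

\section*{Appendix IV: Protocols that approach the bounds}

The protocols are assembled from known operations: shaped emission and absorption \cite{Cirac}, erasure codes \cite{BDS}, and port-based teleportation \cite{IH,BK}. We first verify that the transfer of a photon works within the model (\ref{H}).

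\medskip\noindent\textbf{Transfer over one link.}
Choose a frequency $\omega_0$ and vectors $u_j$ such that
\begin{equation}
u_j^\dagger J_{jj}(\omega_0)u_j=1,\qquad u_2^\dagger J_{21}(\omega_0)u_1=\sqrt{\eta_0},
\end{equation}
with $\eta_0$ as close to $\eta$ as desired. Take two qubits with lowering operators $\sigma_j$, and set
\begin{align}
L_{j\alpha}&=u_{j\alpha}\lambda_j(t)\sigma_j,\notag\\
H_j^0&=\hbar\left[\omega_0+g_j\lambda_j^2(t)\right]\sigma_j^\dagger\sigma_j.
\end{align}
Here $\lambda_j$ is real, and $g_j=\mathrm{Re}[u_j^\dagger\G_{jj}(\omega_0)u_j]$ compensates the Lamb shift.

With one excitation, initially in qubit 1, the qubit amplitudes in the frame rotating at $\omega_0$ obey the exact equations
\begin{align}
\dot c_i={}&-ig_i\lambda_i^2c_i\notag\\
&-\lambda_i\sum_j\int_0^tds\,k_{ij}(s)\,(\lambda_jc_j)(t-s),
\end{align}
where $k_{ij}(s)=u_i^\dagger K_{ij}(s)u_je^{i\omega_0s}$. By (\ref{causal}), the integrals of $k_{jj}$, $k_{21}$ and $k_{12}$ over $s>0$ are $1/2-ig_j$, $\sqrt{\eta_0}$ and $0$.

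Let $\lambda_j(t)=\sqrt\kappa\,\ell_j(\theta)$, with $\theta=\kappa t$ in a fixed finite interval and smooth $\ell_j$. Since $|c_j|\le1$ and $k_{ij}$ is integrable, $dc_j/d\theta$ is bounded uniformly in $\kappa$. We may then neglect the delay in $\ell_jc_j$ and extend the integral to infinity. The resulting error in $dc_i/d\theta$ is bounded, and tends to zero with $\kappa$ for each $\theta>0$. By Gr\"onwall's inequality, the amplitudes converge to the solution of
\begin{equation}
\frac{dc_1}{d\theta}=-\frac{\ell_1^2}{2}c_1,\qquad
\frac{dc_2}{d\theta}=-\frac{\ell_2^2}{2}c_2-\sqrt{\eta_0}\,\ell_1\ell_2c_1.
\end{equation}
For $\ell_1=1$ and $\ell_2^2=\kappa_2/\kappa$, with $\kappa_2$ from (\ref{pulse}),
\begin{equation}
c_1=e^{-\theta/2},\qquad c_2=-\frac{\sqrt{\eta_0}\,(1-e^{-\theta})}{\sqrt{1-e^{-\theta}+\delta}}.
\end{equation}
The rest of the population has both qubits in the ground state, so $\C=2|c_1c_2|$. At $\theta=\ln2$ this equals $\sqrt{\eta_0/(1+2\delta)}$.

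For large $\theta$ and small $\delta$, we have $|c_2|^2\to\eta_0$. The state with no excitation does not evolve. Up to a known phase, the link therefore approximates the amplitude-damping channel with survival probability $\eta$, to any accuracy.

Transfers separated by long waiting times act independently. Indeed $K(s)\to0$ for large $|s|$, so all contractions between different transfers vanish in the convergent Dyson series. Any protocol with finitely many ideal transfers can thus be approximated arbitrarily well.

\medskip\noindent\textbf{Forward links.}
Encode level $0$ of a $d$-level system as the vacuum, and level $m\ge1$ as one photon in the $m$th of $d-1$ transfers. The resulting channel $\mathcal A_\eta$ has Kraus operators
\begin{equation}
\ket0\bra0+\sqrt\eta\sum_{m\ge1}\ket m\bra m,\qquad\sqrt{1-\eta}\,\ket0\bra m,
\end{equation}
where the second expression is taken for each $m\ge1$. These channels compose as $\mathcal A_\eta\circ\mathcal A_{\eta'}=\mathcal A_{\eta\eta'}$.

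If every level is encoded as one photon, using $d$ transfers, we obtain instead an erasure channel. The state arrives intact with probability $\eta$, and the receiver knows whether it did. By repetition, any link carries classical messages with arbitrarily small error. For $\eta>1/2$ the qubit erasure channel has quantum capacity $2\eta-1>0$ \cite{BDS}, so coding also makes the quantum error arbitrarily small. A forward link $e$ thus approximates $\mathcal A_{\bar\eta_e}$.

\medskip\noindent\textbf{Backward links.}
Suppose that the state is at the head $y$ of a link and must move to its tail $x$. Node $x$ prepares many maximally entangled pairs and sends one half of each through the erasure channel. With probability close to one, at least $N$ halves arrive, and $y$ knows which ones.

Node $y$ performs port-based teleportation with $N$ of these pairs. This is a measurement at $y$ whose outcome labels one of the pairs. The other half of that pair then holds the input state, through a channel that tends to the identity as $N\to\infty$ \cite{IH,BK}. No correction is needed at $x$. This matters because $x$ does not know the outcome, and an uncorrected Pauli operator would not commute with later amplitude damping.

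Node $y$ sends the label to node 2 along a directed route. Node $x$ forwards all of its registers, and every later step of the path is applied to each register separately with fresh resources. At the end, node 2 keeps the one register identified by the labels from all backward links. The total number of registers is finite, and the retained register has passed each backward link with arbitrarily small error.

\medskip\noindent\textbf{The complete path.}
Applied along a maximizing path in (\ref{tau}), these steps approximate $\mathcal A_\tau$ from node 1 to node 2. For $d=2$, sending half of $\ket\Phi$ through $\mathcal A_\tau$ gives $\C=\sqrt\tau$.

For the fidelity, node 1 prepares instead
\begin{equation}
\frac{\ket{00}+\sqrt\tau\sum_{m\ge1}\ket{mm}}{\sqrt{1+(d-1)\tau}}.
\end{equation}
The advantage of a nonmaximally entangled input is known for a single use of a qubit channel \cite{Pal}. The terms in which the photon is lost are proportional to $\ket{m0}$ with $m\ge1$, and are orthogonal to $\ket\Phi$. The remaining term gives
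\begin{equation}
F=\frac{[1+(d-1)\tau]^2}{d\,[1+(d-1)\tau]}=\tau+\frac{1-\tau}{d}.
\end{equation}
These values equal the upper bounds of Appendices II and III, which proves (\ref{main1}) and (\ref{main2}).

\end{document}
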